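\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Optimal multirate block coordinate methods for linearly constrained optimization over networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of a sum of $N$ smooth convex functions $f_i(x_i)$ coupled by the constraint $\sum_i x_i=0$. For arbitrary budgets $T_1,\dots,T_N$ we give a deterministic block coordinate method that evaluates $\nabla f_i$ only $T_i$ times and returns a feasible point with error at most $\sum_i L_iR_i^2/(T_i+1)^2$. Here $L_i$ is the Lipschitz constant of $\nabla f_i$ and $R_i$ is the initial distance of block $i$ to a solution. The precise form of this estimate has the best possible coefficient for every value of the budget. We then determine, up to an absolute constant and for all $N,\tau,L_i,R_i$, the complexity of methods that update $\tau$ blocks per iteration. For large networks with no dominant node we also find the constant: the optimal expected number of iterations is asymptotic to $\frac{2\sqrt2}{3\tau\sqrt\epsilon}\big(\sum_i(L_iR_i^2)^{1/3}\big)^{3/2}$, and it is attained by stopping at a random time. For strongly convex functions, the work of each node depends only on its own condition number. The main estimate extends to arbitrary convex couplings.
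\end{abstract}

\section{Introduction}

In resource allocation and related network problems, every node owns a cost function and a block of variables, and the blocks must add up to a prescribed total. When the network is large, it is natural to let only a few nodes work at a time. The nodes may also differ greatly in difficulty. Without the coupling, each would run an optimal gradient method at its own pace. We ask how much of this efficiency survives the coupling, and show that essentially all of it does.

Necoara, Nesterov and Glineur \cite{NNG} proposed the method $RCD_\tau$, which updates a random path of $\tau$ nodes at each iteration. Their main theorem bounds the expected error after $k$ iterations by $2{\cal R}^2(x^0)/k$, where ${\cal R}(x^0)$ is the size of the initial level set in a norm that depends on the graph. On a complete graph this gives $\frac{N-1}{\tau-1}\cdot\frac2k\sum_iL_iR_i^2$, with level set radii $R_i$. The analysis for $\tau=2$ was refined in \cite{FXY}. The best rate known to us for this type of method is that of the accelerated scheme of Necoara and Tak\'a\v{c} \cite{NT}, which in the same setting is of order
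\begin{equation}\label{old}
\Big(\frac{N-1}{\tau-1}\Big)^2\,\frac{\sum_iL_i\|x_i^0-x_i^*\|^2}{k^2}.
\end{equation}
Optimal gossip methods for coupled constraints are given in \cite{Yar}, but there all nodes compute equally often. Without coupling constraints, nonuniform sampling is known to improve accelerated coordinate descent \cite{AQRY,NS}.

Two other lines of work are close to ours. Gradient sliding evaluates the summands of an objective at different frequencies by means of nested loops. See \cite{LO} for two summands and \cite{KB} for several, where the constants grow exponentially with the number of levels. Deterministic block updates at different rates are also used in the primal-dual method of \cite{ZJ}, for nonsmooth problems. The second line concerns exact constants for one smooth function. The optimized gradient method \cite{DT,KF} has error $LR^2/(2\theta_T^2)$ after $T$ steps, where $\theta_T\sim T/\sqrt2$, and this is optimal \cite{Dro}. In the presence of a proximal term, the optimal error is $LR^2/(2(\theta_T^2-1))$, attained by OptISTA \cite{JDR}. Strongly convex counterparts are given in \cite{TD,UTDT}.

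\medskip\noindent\textit{Contributions}: Our main result, Theorem \ref{th1}, is a method that uses $T_i$ gradients of $f_i$, for any integers $T_i\ge1$, and returns a feasible $\hat x$ with
\[
f(\hat x)-f^*\le\sum_{i=1}^N\frac{L_i\|x_i^0-x_i^*\|^2}{2(\theta_{T_i}^2-1)}.
\]
Thus each node contributes the error of OptISTA for its own budget. There is no factor depending on $N$ or on the graph, and no assumption on level sets. The coefficient cannot be lowered for any value of the budget (Theorem \ref{thlow1}).

With $\tau$ nodes per iteration, the error is of order $\Psi_\tau/k^2$, where $\Psi_\tau$ is defined in \eqref{psi} and typically equals $(\sum_i(L_iR_i^2)^{1/3})^3/\tau^2$. Up to an absolute constant this is never worse than \eqref{old}. It can be better than the guarantee of \cite{NT} by a factor of order $N$, whatever probabilities are used there. We prove that no randomized or adaptive method improves on this order. For large networks with no dominant node, we show that the sharp constant for the expected number of iterations is $\frac89\Psi_\tau$ (Corollary \ref{corstop} and Theorem \ref{thlow2}). Unlike $RCD_\tau$, our method follows a schedule fixed in advance, and passes a short record from one group of nodes to the next.

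\medskip\noindent\textit{Contents}: Section \ref{s2} describes the model. Section \ref{s3} presents the algorithm and its rates, and Section \ref{s4} designs the stopping probabilities. Section \ref{s5} contains the lower bounds and Section \ref{s6} some applications.

\medskip\noindent\textit{Notation}: We write $[N]=\{1,\dots,N\}$ and use Euclidean norms. For $x=(x_1,\dots,x_N)$ with $x_i\in\rset^n$ and positive weights $\mu_i$, we put $\|x\|_\mu^2=\sum_i\mu_i\|x_i\|^2$. A function is $L$-smooth if its gradient is $L$-Lipschitz.

\section{Problem formulation}\label{s2}

The $N\ge2$ nodes of a connected graph ${\cal G}$ have to solve
\begin{equation}\label{P}
f^*=\min_{x\in S}\ f(x),\qquad f(x)=\sum_{i=1}^Nf_i(x_i),\qquad S=\Big\{x\in(\rset^n)^N:\ \sum_{i=1}^Nx_i=0\Big\}.
\end{equation}

\begin{assumption}\label{ass}
Each $f_i:\rset^n\to\rset$ is convex and $L_i$-smooth, with $L_i>0$, and the set $X^*$ of solutions of \eqref{P} is nonempty.
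\end{assumption}

\noindent At a solution $x^*$, the gradients $\nabla f_i(x_i^*)$ have a common value $\lambda^*$. Recall that a convex $L$-smooth function $\varphi$ satisfies \cite[Theorem 2.1.5]{Nes}
\begin{equation}\label{coco}
\varphi(y)-\varphi(y')\le\ip{\nabla\varphi(y)}{y-y'}-\frac1{2L}\|\nabla\varphi(y)-\nabla\varphi(y')\|^2\qquad\forall y,y'.
\end{equation}

Let $1\le\tau\le N$. At each iteration, a \emph{$\tau$-block method} selects at most $\tau$ nodes and one point for each of them, and receives the values and gradients of the corresponding $f_i$ at these points. It eventually stops and returns some $\hat x\in S$. All its decisions are measurable functions of the earlier answers and of a random seed. This covers random, cyclic and greedy coordinate rules.

Given $R_i>0$, let ${\cal F}_n$ be the class of problems that satisfy Assumption \ref{ass} and have a solution with $\|x_i^0-x_i^*\|\le R_i$ for all $i$. Here $x^0\in S$ is the starting point, and by translation we may take $x^0=0$. The minimax error is
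\[
{\cal E}_\tau(k)=\sup_n\ \inf_{\text{methods}}\ \sup_{f\in{\cal F}_n}E[f(\hat x)-f^*],
\]
where the infimum is over the $\tau$-block methods whose expected number of iterations is at most $k$ on every problem of ${\cal F}_n$.

Put $\Sigma=\sum_iR_i$. Since $x^0-x^*\in S$, replacing $R_i$ by $\min\{R_i,\Sigma-R_i\}$ does not change the class. We therefore assume $R_i\le\Sigma/2$ for all $i$, and then
\begin{equation}\label{delta}
\delta:=\sum_{i=1}^N\Big(\frac{R_i}{\Sigma-R_i}\Big)^2\le\frac{4\max_iR_i}{\Sigma}\le2 .
\end{equation}
The complexity will be expressed through the constant
\begin{equation}\label{psi}
\Psi_\tau=\min_{\pi\in\Pi}\sum_{i=1}^N\frac{L_iR_i^2}{\pi_i^2},\qquad\Pi=\Big\{\pi\in[0,1]^N:\ \sum_i\pi_i\le\tau\Big\}.
\end{equation}
From now on $\pi$ denotes the minimizer and $\pi_{\max}$ its largest entry. If the numbers $\tau(L_iR_i^2)^{1/3}/\sum_l(L_lR_l^2)^{1/3}$ are all at most $1$, then they are the $\pi_i$, and $\Psi_\tau=(\sum_i(L_iR_i^2)^{1/3})^3/\tau^2$.

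\section{Multirate coordinate gradient algorithms}\label{s3}

The nodes are coordinated through a price $\lambda(t)\in\rset^n$, indexed by an artificial time $t\in[0,1]$. Each node posts an \emph{offer}, which is an affine function of the price, and revises it on its own time grid. At every instant, the price is chosen so that the offers sum to zero. We design the offers so that each node satisfies an inequality whose only external term is an integral against $\lambda$. These terms cancel on summation, as in the theory of interconnected dissipative systems \cite{Wil}.

We begin with the coefficients of one node. Fix a budget $T\ge1$ and a parameter $\beta\ge0$. Given $A_0\ge0$, define $a_1,\dots,a_{T+1}$ successively as the positive roots of
\begin{equation}\label{rec}
a_j^2=C_{j-1}+C_j+a_j,\qquad A_j=A_{j-1}+a_j,\qquad C_j=\begin{cases}A_j,&1\le j\le T,\\0,&j\in\{0,T+1\}.\end{cases}
\end{equation}
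All $a_j$ exceed $1$. Put $W=A_{T+1}-A_0$, $B=W-1$ and $q=B/W$. The number $W$ is continuous in $A_0$ and is ${\cal O}(\sqrt{A_0})$ as $A_0\to\infty$. Hence the equation $A_0=\beta W$ has a solution, and we fix the smallest one. For $\beta=0$ we have $A_0=0$, and $\theta_T:=a_{T+1}$ is the last coefficient of the optimized gradient method \cite{KF}. In that case $B=\theta_T^2-1$.

For $0\le j\le T$ define
\[
P_j=A_j-A_0,\qquad d_j=\frac{C_j}{a_{j+1}},\qquad\Omega_j=P_j+d_j,\qquad 2e_j=\frac{C_jC_{j+1}}{a_{j+1}^2}+\Omega_j\Big(1-\frac{\Omega_j}B\Big),
\]
and let $\omega_j=\Omega_j-\Omega_{j-1}$.

\begin{lemma}\label{lemcoef}
We have $0=\Omega_0<\dots<\Omega_T=B$, $e_j\ge0$, $e_0=e_T=0$, and
\begin{equation}\label{ident}
2q(e_j-e_{j-1})+\Omega_j^2-\Omega_{j-1}^2=2q\,\omega_jP_j\qquad(1\le j\le T).
\end{equation}
Moreover $B\ge2\beta(T-1)^2$, and $B\ge(T+1)^2/2$ when $\beta=0$.
\end{lemma}

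\begin{proof}
Dividing \eqref{rec} by $a_j$ gives $a_j-1-d_{j-1}=C_j/a_j$. Hence $\omega_j=a_j-d_{j-1}+d_j>0$. The case $j=T+1$ gives $d_T=a_{T+1}-1$, so $\Omega_T=B$. The claims on $e_j$ follow. The same relation shows that $C_jC_{j+1}/a_{j+1}^2=C_j-d_j-d_j^2$, whence
\[
2e_j=C_j+P_j-d_j^2-\Omega_j^2/B .
\]
Using \eqref{rec} again, we get
\begin{align*}
\Omega_j^2-\Omega_{j-1}^2-2\omega_jP_j&=d_j^2-(d_{j-1}-a_j)^2=d_j^2-d_{j-1}^2+C_{j-1}-C_j-a_j\\
&=-2(e_j-e_{j-1})-(\Omega_j^2-\Omega_{j-1}^2)/B .
\end{align*}
This is \eqref{ident}, because $1+1/B=1/q$.

For $2\le j\le T$ we have $a_j=\sqrt{2A_j}=1+\sqrt{1+2A_{j-1}}$. Thus $B\ge a_2+\dots+a_T\ge(T-1)\sqrt{2A_0}\ge(T-1)\sqrt{2\beta B}$, which is the first bound on $B$. If $\beta=0$, then $A_1=2$, so $\sqrt{2A_T}\ge T+1$, and $B\ge A_T$ gives the second.
\end{proof}

Consider now a node with a convex $L$-smooth function $\varphi$, inputs $x,w\in\rset^n$, and a weight $\mu$ such that $\hat L:=\mu B\ge L$. Its grid is $t_j=\Omega_j/B$, $0\le j\le T$. It observes a piecewise constant price $\lambda(t)$, whose mean over $I_j=[t_{j-1},t_j)$ is denoted by $\lambda_j$. Put $y_0=x$ and $g_0=\lambda_0=0$, and write
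\[
g_j=\nabla\varphi(y_j)\quad(j\ge1),\qquad G_j=\sum_{l=1}^ja_lg_l,\qquad\Lambda_j=\sum_{l=1}^j\omega_l\lambda_l .
\]
At time $t_{j-1}$, for $1\le j\le T+1$, the node is \emph{activated} and computes $y_j$ from
\begin{equation}\label{y}
A_jy_j=A_{j-1}y_{j-1}+a_jw-\frac1{\hat L}\big[C_{j-1}g_{j-1}+a_j(G_{j-1}-\Lambda_{j-1})\big].
\end{equation}
It then evaluates $g_j$. If $j\le T$, it posts for $t\in I_j$ the offer $z(t)=b_j+c_j\lambda(t)$, where
\begin{equation}\label{offer}
b_j=w+\frac1{\hat L}\Big(\Lambda_{j-1}-qG_j-\frac{2qe_{j-1}}{\omega_j}\lambda_{j-1}\Big),\qquad c_j=\frac1{\hat L}\Big(\frac{\omega_j}2+\frac{q(e_{j-1}+e_j)}{\omega_j}\Big)>0 .
\end{equation}
Its outputs are
\begin{equation}\label{out}
x^+=y_{T+1},\qquad w^+=w+(\Lambda_T-qG_{T+1})/\hat L .
\end{equation}
The point $x^+$ requires $T$ gradients. The last gradient $g_{T+1}$ is needed only for $w^+$.

The next lemma is the core of the paper. Its proof combines the inequalities \eqref{coco} with the weights of \cite{DT,KF}, and its treatment of the price was suggested by the composite analyses in \cite{JDR,UTDT}. What matters for us is that the conclusion holds for every price path and makes no reference to the grid.

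\begin{lemma}\label{lemnode}
For every piecewise constant price $\lambda$ and every $u\in\rset^n$,
\begin{gather}
(1+\beta)x^+=\beta x+\int_0^1z(t)\,dt,\label{avg}\\
\begin{split}
&(1+\beta)\big(\varphi(x^+)-\varphi(u)\big)+\frac\mu2\|w^+-u\|^2\\
&\qquad\le\beta\big(\varphi(x)-\varphi(u)\big)+\frac\mu2\|w-u\|^2+\int_0^1\ip{\lambda(t)}{z(t)-u}\,dt .
\end{split}\label{diss}
\end{gather}
\end{lemma}

\begin{proof}
Dividing $\varphi$, $\lambda$ and $\mu$ by $\hat L$, we may assume $\hat L=1$ and $\mu=1/B$. The mean of $z$ over $I_j$ is
\begin{equation}\label{zj}
z_j=w+\frac{\Lambda_{j-1}+\Lambda_j}2-qG_j+\frac q{\omega_j}\big[(e_{j-1}+e_j)\lambda_j-2e_{j-1}\lambda_{j-1}\big].
\end{equation}
Since $I_j$ has length $\omega_j/B$ and $A_0=\beta W$, relation \eqref{avg} says that $\sum_l\omega_lz_l=q(A_{T+1}y_{T+1}-A_0x)$. Summing \eqref{y}, we see that the right hand side equals
\[
Bw-q\sum_{j=1}^T\big[C_j+a_j(W-P_j)\big]g_j+\sum_{j=1}^T\omega_j(B-qP_j)\lambda_j .
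\]
We compare coefficients with $\sum_l\omega_lz_l$. That of $w$ is $B$. By \eqref{rec}, that of $g_j$ is
\[
-qa_j(B-\Omega_{j-1})=-q\big[a_j(W-P_j)+a_j^2-a_j-C_{j-1}\big]=-q\big[C_j+a_j(W-P_j)\big].
\]
By $e_T=0$ and \eqref{ident}, that of $\lambda_j$ is
\[
\omega_jB-\tfrac12(\Omega_j^2-\Omega_{j-1}^2)-q(e_j-e_{j-1})=\omega_j(B-qP_j).
\]
This proves \eqref{avg}.

Let $G=G_{T+1}$, $\Lambda=\Lambda_T$ and $D=A_{T+1}(\varphi(x^+)-\varphi(u))-A_0(\varphi(x)-\varphi(u))$. For $1\le j\le T+1$, apply \eqref{coco} to the pair $(y_j,y_{j-1})$ with weight $A_{j-1}$, dropping the square when $j=1$. Apply it also to $(y_j,u)$ with weight $a_j$. Adding these inequalities and using \eqref{y}, we obtain
\begin{align*}
D\le\sum_{j=1}^{T+1}\Big[&a_j\ip{g_j}{w-u+\Lambda_{j-1}-G_{j-1}}-C_{j-1}\ip{g_j}{g_{j-1}}\\
&-\frac{C_{j-1}}2\|g_j-g_{j-1}\|^2-\frac{a_j}2\|g_j-\nabla\varphi(u)\|^2\Big].
\end{align*}
The two terms with $C_{j-1}$ add up to $-\frac12C_{j-1}(\|g_j\|^2+\|g_{j-1}\|^2)$. Minimizing over the vector $\nabla\varphi(u)$ gives
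\[
\sum_ja_j\|g_j-\nabla\varphi(u)\|^2\ge\sum_ja_j\|g_j\|^2-\|G\|^2/W .
\]
By \eqref{rec}, the squares $\|g_j\|^2$ then carry the total coefficient $-a_j^2/2$. Together with $-\sum_ja_j\ip{g_j}{G_{j-1}}$ they form $-\frac12\|G\|^2$. Summing the terms $a_j\ip{g_j}{\Lambda_{j-1}}$ by parts, we conclude that
\begin{equation}\label{D}
D\le\ip G{w-u+\Lambda}-\frac q2\|G\|^2-\sum_{j=1}^T\omega_j\ip{\lambda_j}{G_j}.
\end{equation}
On the other hand, the function $\lambda\mapsto\ip\lambda{b_j+c_j\lambda-u}$ is convex. Jensen's inequality on each $I_j$, followed by \eqref{zj}, gives
\begin{align*}
B\int_0^1\ip\lambda{z-u}\,dt&\ge\sum_{j=1}^T\omega_j\ip{\lambda_j}{z_j-u}\\
&=\ip\Lambda{w-u}+\frac12\|\Lambda\|^2-q\sum_{j=1}^T\omega_j\ip{\lambda_j}{G_j}+q\sum_{j=1}^{T-1}e_j\|\lambda_{j+1}-\lambda_j\|^2 .
\end{align*}
We drop the last sum, which is nonnegative, and subtract the result from $q$ times \eqref{D}:
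\[
qD-B\int_0^1\ip\lambda{z-u}\,dt\le\ip{qG-\Lambda}{w-u}-\frac12\|qG-\Lambda\|^2=\frac12\|w-u\|^2-\frac12\|w^+-u\|^2 .
\]
Division by $B$ yields \eqref{diss}.
\end{proof}

We now connect the nodes. One run of the following scheme is called an \emph{epoch}.

\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm MCG}

\smallskip
Input: $x,w\in(\rset^n)^N$, a common parameter $\beta\ge0$, budgets $T_i\ge1$, and weights $\mu_i\ge L_i/B_i$, where $B_i$ is the number $B$ for $(T_i,\beta)$.
\begin{enumerate}
\item Node $i$ runs \eqref{y}--\eqref{offer} on its own grid, with data $(f_i,x_i,w_i,T_i,\mu_i)$. Denote by $b^i(t),c^i(t)$ the coefficients of its offer $z_i(t)$ at time $t$.
\item The price is $\lambda(t)=-\sum_ib^i(t)\big/\sum_ic^i(t)$, so that $z(t)\in S$.
\item At time $1$, return the vectors $x^+,w^+$ given by \eqref{out}.
\end{enumerate}
\end{minipage}}\end{center}

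An offer depends only on earlier prices, so the algorithm is well defined by induction along the union of the grids. It needs no coordinator. It is enough to pass around the \emph{record}
\[
\Big(t,\ \int_0^t\lambda,\ \sum_ib^i,\ \sum_ic^i\Big),
\]
which consists of $2n+2$ numbers, and to perform the activations in chronological order. An activated node advances the record to its own time. It finds $\lambda_j$ by comparing the integral with the value it saw at its previous activation, and then replaces its offer in the two sums. Node $i$ is activated $T_i+1$ times, each at the cost of at most one gradient and ${\cal O}(n)$ operations. Nodes activated at the same time $t$ can work in parallel or in any order.

For $u\in S$ we have $\sum_i\ip{\lambda(t)}{z_i(t)-u_i}=0$ at every $t$. Summing \eqref{diss} over the nodes therefore gives
\begin{equation}\label{epoch}
(1+\beta)\big(f(x^+)-f(u)\big)+\tfrac12\|w^+-u\|_\mu^2\le\beta\big(f(x)-f(u)\big)+\tfrac12\|w-u\|_\mu^2\qquad\forall u\in S .
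\end{equation}
By \eqref{avg}, $x^+\in S$ whenever $\beta=0$ or $x\in S$.

\subsection{Convergence rate: smooth case}

Our main result uses a single epoch.

\begin{theorem}\label{th1}
Let Assumption \ref{ass} hold and let $T_1,\dots,T_N$ be any positive integers. Run MCG with $\beta=0$, $x=w=x^0$ and $\mu_i=L_i/(\theta_{T_i}^2-1)$. Then $\hat x=x^+$ is feasible, is obtained from $T_i$ evaluations of $\nabla f_i$ for each $i$, and satisfies, for every $x^*\in X^*$,
\begin{equation}\label{main}
f(\hat x)-f^*\le\sum_{i=1}^N\frac{L_i\|x_i^0-x_i^*\|^2}{2(\theta_{T_i}^2-1)}\le\sum_{i=1}^N\frac{L_i\|x_i^0-x_i^*\|^2}{(T_i+1)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\beta=0$ and $u=x^*$ in \eqref{epoch}. The second inequality is the last claim of Lemma \ref{lemcoef}.
\end{proof}

\subsection{Convergence rate: strongly convex case}

Suppose now that $f_i$ is also $\sigma_i$-strongly convex, and let $\kappa_i=L_i/\sigma_i$. Fix $\beta>0$ and put $\rho=\beta/(1+\beta)$. Starting from $x=w=x^0\in S$, we repeat epochs with
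\[
T_i=1+\lceil\sqrt{\kappa_i}/(2\beta)\rceil,\qquad\mu_i=2\beta\sigma_i .
\]
These weights are admissible by Lemma \ref{lemcoef}. We make two changes to the algorithm. First, node $i$ uses the convex function $\varphi_i=f_i-\frac{\sigma_i}2\|\cdot\|^2$ and the private price $\lambda(t)-\sigma_iz_i(t)$. Its offer becomes $z_i=(b^i+c^i\lambda)/(1+\sigma_ic^i)$, and $\lambda(t)$ is again chosen so that $z(t)\in S$. Second, the next epoch starts from $x^+$ and $\rho w^++(1-\rho)\bar z$, where $\bar z=\int_0^1z\,dt$.

\begin{theorem}\label{thsc}
Let Assumption \ref{ass} hold and let each $f_i$ be $\sigma_i$-strongly convex. Then node $i$ evaluates at most $3+\sqrt{\kappa_i}/(2\beta)$ gradients per epoch, and the output $x^l\in S$ of epoch $l$ satisfies
\[
f(x^l)-f^*\le(6+4\beta)\,\rho^l\,\big(f(x^0)-f^*\big).
\]
\end{theorem}

\begin{proof}
Let $H(x)=\sum_i[\varphi_i(x_i)-\varphi_i(x_i^*)-\ip{\nabla\varphi_i(x_i^*)}{x_i-x_i^*}]\ge0$. For $x\in S$ we have $f(x)-f^*=H(x)+\frac12\|x-x^*\|_\sigma^2$.

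Write \eqref{diss} for node $i$ with $u=x_i^*$. Use \eqref{avg} to subtract the linear part of $\varphi_i$ at $x_i^*$, whose slope is $\lambda^*-\sigma_ix_i^*$. The integrand becomes $\ip{\lambda-\lambda^*}{z_i-x_i^*}-\sigma_i\|z_i-x_i^*\|^2$. Summing over $i$ and applying Jensen's inequality, we get
\[
(1+\beta)H(x^+)+\beta\|w^+-x^*\|_\sigma^2+\|\bar z-x^*\|_\sigma^2\le\beta\big(H(x)+\|w-x^*\|_\sigma^2\big).
\]
Let $V_l$ be the value of $H(x)+\|w-x^*\|_\sigma^2$ at the start of epoch $l+1$. By convexity of the squared norm, $V_l\le\rho V_{l-1}$. In epoch $l$ we also have $\|\bar z-x^*\|_\sigma^2\le\beta V_{l-1}\le(1+\beta)\rho^lV_0$. Since $x^l=\rho x^{l-1}+(1-\rho)\bar z$ and $2\sqrt\rho+1-\rho\le2$, induction gives
\[
\|x^l-x^*\|_\sigma\le2\sqrt{(1+\beta)\rho^lV_0}.
\]
Hence $f(x^l)-f^*\le(3+2\beta)\rho^lV_0$. Finally, $V_0\le2(f(x^0)-f^*)$.
\end{proof}

With $\beta=1$, node $i$ needs ${\cal O}(\sqrt{\kappa_i}\log(1/\epsilon))$ gradients to reach relative accuracy $\epsilon$, however badly conditioned the other nodes are. With $\beta=\min_i\kappa_i^{1/4}$, it needs $(\frac12+{\cal O}(1/\beta))\sqrt{\kappa_i}$ gradients per unit of $\log(1/\epsilon)$. The leading constant $\frac12$ is that of the optimal method for $f_i$ alone \cite{TD}.

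\subsection{Dependence on the number $\tau$ of updated blocks}

Nodes with equal budgets have the same grid, so they can be activated in the same iteration. Number the nodes so that $\pi_1\ge\dots\ge\pi_N$, and cut this list into $M=\lceil N/\tau\rceil$ consecutive groups of $\tau$ nodes, the last possibly smaller. Let $\bar\pi_i$ be the largest value of $\pi$ in the group of node $i$. The largest value in a group is at most the mean of the preceding group. Hence
\begin{equation}\label{groups}
\sum_{\text{groups}}\bar\pi\le\pi_{\max}+\frac1\tau\sum_i\pi_i\le1+\pi_{\max}.
\end{equation}

\begin{theorem}\label{thtau}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] For every $k>2M$, MCG can be run as a deterministic $\tau$-block method with at most $k$ iterations, so that on ${\cal F}_n$
\[
f(\hat x)-f^*\le\frac{(1+\pi_{\max})^2\,\Psi_\tau}{(k-2M)^2}.
\]
\item[(ii)] Let $\tau\ge2$, $M'=\lceil2(N-1)/(\tau-1)\rceil$ and $k\in\{2M',3M',\dots\}$. On any connected graph, MCG can be run in $k$ iterations, each involving a connected set of at most $\tau$ nodes and no communication outside that set, so that
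\[
f(\hat x)-f^*\le(M'/k)^2\,\|x^0-x^*\|_L^2\qquad\forall x^*\in X^*.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $y=(k-2M)/(1+\pi_{\max})$ and $T_i=\lceil y\bar\pi_i\rceil$. A group is activated at most $y\bar\pi+2$ times, so by \eqref{groups} there are at most $k$ iterations. By \eqref{main}, the error is at most $\Psi_\tau/y^2$.

(ii) A closed walk around a spanning tree has $2(N-1)$ edges. Cut it into $M'$ pieces of at most $\tau-1$ edges. Consecutive pieces share a node, which holds the record. Give all nodes the budget $T=k/M'-1$, make one tour for each of the $T+1$ grid times, and apply \eqref{main}.
\end{proof}

Part (ii) amounts to collecting a full gradient along the walk, and shows that no spectral quantity of the graph need enter the rate. In part (i), handing over the record costs one message per iteration on a complete graph. If communication is allowed only inside the active set, we use groups of $\tau-1$ nodes and add the current holder of the record. This replaces $\tau$ by $\tau-1$.

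The choice $\pi_i=\tau/N$ in \eqref{psi} shows that $\Psi_\tau\le(N/\tau)^2\sum_iL_iR_i^2$, so part (i) contains the order \eqref{old}. Its gain cannot be recovered by tuning the probabilities in \cite{NT}. The guarantee there has order $\nu(\|x^0-x^*\|_{G_\tau}^*)^2/k^2$, where, in the notation of \cite{NNG}, $G_\tau=E[G_{\cal N}]$ and $E[G_{\cal N}G_\tau^+G_{\cal N}]\preceq\nu G_\tau$. The matrix $X=(G_\tau^+)^{1/2}G_{\cal N}(G_\tau^+)^{1/2}$ has rank at most $\tau-1$ and expected trace $N-1$. Therefore
\[
\nu(N-1)\ge E[\operatorname{trace}X^2]\ge(N-1)^2/(\tau-1).
\]
Also $\|x\|_{G_\tau}^*\ge\|x\|_L$ on $S$, because $G_\tau\preceq\operatorname{diag}(1/L_i)$. For $\tau=2$, $R_i=1$ and $L_i=i^{-4}$, the guarantee of \cite{NT} is thus at best of order $N/k^2$, whereas $\Psi_2\le\Psi_1\le64$ for all $N$.

\section{Design of optimal stopping probabilities}\label{s4}

The worst function for a method with a fixed horizon is tuned to that horizon. We show that a random horizon gains a factor $8/9$. Fix $\beta>0$ and numbers $\xi_i>0$, and put $\rho=\beta/(1+\beta)$ and $\mu_i=2L_i/\xi_i^2$. We run the following epochs, each starting from the outputs $x^+,w^+$ of the preceding one.
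\begin{itemize}
\item Epoch $0$ starts from $x=w=x^0$. It has parameter $0$, budgets $\lceil\xi_i\rceil$ and weights $\mu_i$.
\item Epoch $l\ge1$ has parameter $\beta$, budgets $1+\lceil\rho^{l/2}\xi_i/(2\beta)\rceil$ and weights $\beta\rho^{-l}\mu_i$.
\end{itemize}
All these weights are admissible by Lemma \ref{lemcoef}. We stop after epoch $l$, and return its output $x^+$, with probability
\begin{equation}\label{prob}
p_0=\frac{1-\rho}2,\qquad p_l=\frac{\rho^{l-1}-\rho^{l+1}}2\quad(l\ge1).
\end{equation}

\begin{theorem}\label{thstop}
Under Assumption \ref{ass}, the returned point $\hat x$ is feasible and
\[
E[f(\hat x)-f^*]\le\sum_{i=1}^N\frac{L_i\|x_i^0-x_i^*\|^2}{2\xi_i^2}\qquad\forall x^*\in X^*.
\]
The expected number of activations of node $i$ is at most $\big(\frac43+\frac1{3\beta}\big)\xi_i+3\beta+5$.
\end{theorem}

\begin{proof}
Let $\Delta_l=f(x^+)-f^*\ge0$ and $Q_l=\frac12\|w^+-x^*\|_\mu^2$, computed at the end of epoch $l$. Inequality \eqref{epoch}, multiplied by $\rho^l/\beta$ when $l\ge1$, reads
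\[
\Delta_0+Q_0\le\tfrac12\|x^0-x^*\|_\mu^2,\qquad\rho^{l-1}\Delta_l+Q_l\le\rho^l\Delta_{l-1}+Q_{l-1}.
\]
Summation gives $2\sum_lp_l\Delta_l\le\frac12\|x^0-x^*\|_\mu^2$, which is the error bound.

Epoch $l\ge1$ is executed with probability at most $\rho^{l-1}$. So the expected number of activations of node $i$ is at most
\[
\xi_i+2+\sum_{l\ge1}\rho^{l-1}\Big(\frac{\rho^{l/2}\xi_i}{2\beta}+3\Big)=\xi_i+\frac{\rho^{1/2}\xi_i}{2\beta(1-\rho^{3/2})}+3\beta+5 .
\]
It remains to use $1-\rho^{3/2}\ge\frac32\rho^{1/2}(1-\rho)$ and $1-\rho=1/(1+\beta)$.
\end{proof}

\begin{corollary}\label{corstop}
We have $\limsup_{k\to\infty}k^2{\cal E}_\tau(k)\le\frac89(1+\pi_{\max})^2\,\Psi_\tau$.
\end{corollary}

\begin{proof}
Take $\xi_i=y\bar\pi_i$. The expected error is at most $\Psi_\tau/(2y^2)$. By \eqref{groups}, the expected number of iterations is at most $(\frac43+\frac1{3\beta})(1+\pi_{\max})y+(3\beta+5)M$. Choose $y$ so that this equals $k$. Then let $k\to\infty$, and afterwards $\beta\to\infty$.
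\end{proof}

\section{Lower complexity bounds}\label{s5}

Our hard functions are smoothed maxima of affine functions, as in Drori's bound for deterministic methods \cite{Dro}. We hide them by a random rotation, following Woodworth and Srebro \cite{WS}. Throughout this section $x^0=0$.

A \emph{chain} consists of numbers $h_1>\dots>h_m>h_{m+1}=0$ and $\gamma_1,\dots,\gamma_m>0$ with $\gamma_j^2\le h_j-h_{j+1}$. Its \emph{radius} $r$ and its \emph{profile} $\ell$ are given by
\[
r^2=\sum_{j=1}^m\frac{h_j^2}{\gamma_j^2},\qquad\ell(s)=\frac{h_{s+1}-\gamma_{s+1}^2/2}{r^2}\quad(0\le s<m),\qquad\ell(s)=0\quad(s\ge m).
\]
The profile is nonnegative and nonincreasing. The scaling $(h,\gamma)\to(\alpha^2h,\alpha\gamma)$ preserves it and multiplies the radius by $\alpha$.

\begin{lemma}\label{lemhard}
Given a chain, $\varrho\ge r$ and $\zeta>0$, there is an integer $d$ with the following property. For every $d$-dimensional subspace $V$ of any $\rset^n$, there exist a random convex $1$-smooth function $F\ge0$ on $\rset^n$ and a random point $p\in V$ with $\|p\|=r$ such that:
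\begin{enumerate}
\item[(a)] $F(x)=0$ whenever $x-p\perp V$ and $\|x\|\le\varrho$;
\item[(b)] if a procedure whose seed is independent of $F$ queries $(F,\nabla F)$ a possibly random number $s$ of times and returns $\hat x$, then $E[F(\hat x)]\ge r^2E[\ell(s)]-\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decreasing the $\gamma_j$ slightly and rescaling to restore $r$ changes the profile arbitrarily little. So we may assume $\gamma_j^2<h_j-h_{j+1}$ for all $j$. Let $u_1,\dots,u_m$ be a uniformly random orthonormal system in $V$, and let $\Gamma=1+\max_j\gamma_j$. For $1\le t\le m$ define
\begin{gather*}
\phi_t(v)=\max\Big\{0,\ \Gamma(\|v\|-\varrho),\ \max_{j\le t}\big(h_j+\gamma_j\ip{u_j}v\big)\Big\},\\
F_t(x)=\min_v\Big\{\phi_t(v)+\tfrac12\|x-v\|^2\Big\}.
\end{gather*}
The Moreau envelope $F_t$ is nonnegative, convex and $1$-smooth. Its gradient is $x-v$, where $v$ is the minimizer, and $\|x-v\|\le\Gamma$. Put $F=F_m$ and $p=-\sum_j(h_j/\gamma_j)u_j$. For $x$ as in (a) we have $\phi_m(x)=0$, which proves (a).

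Choose $\eta>0$ with $2\Gamma\eta\le\zeta$ and $2\Gamma\eta\le\min_j(h_j-h_{j+1}-\gamma_j^2)$, and let $\varrho'=\Gamma\varrho+h_1+\Gamma$. Call $x$ \emph{$t$-blind} if $\|x\|\ge\varrho'$, or if $|\ip{u_j}x|\le\eta$ for all $j\ge t$. We claim that every $t$-blind point satisfies
\begin{equation}\label{blind}
F(x)=F_t(x),\qquad\nabla F(x)=\nabla F_t(x),\qquad F(x)\ge h_t-\gamma_t^2/2-\zeta/2 .
\end{equation}
Let $v$ be the minimizer defining $F_t(x)$. Since $\phi_m\ge\phi_t$, the two equalities follow once we show $\phi_m(v)=\phi_t(v)$.

If $\|x\|\ge\varrho'$, then $\|v\|\ge\Gamma\varrho+h_1$, so $\Gamma(\|v\|-\varrho)\ge h_1+(\Gamma-1)\|v\|$. The radial piece thus dominates $h_1$ and all affine pieces at $v$, and \eqref{blind} follows.

Otherwise, the optimality condition for $v$ gives $x-v=\sum_{j\le t}\alpha_j\gamma_ju_j+\alpha_0v$, with $\alpha_j\in[0,1]$ for $j\ge1$ and $\alpha_0\ge0$. Hence $\ip{u_t}v\ge-\gamma_t-\eta$, and $|\ip{u_j}v|\le\eta$ for $j>t$. At $v$, the $t$-th affine piece is therefore at least $h_t-\gamma_t^2-\Gamma\eta\ge h_{t+1}+\Gamma\eta$, which bounds all later pieces. So $\phi_m(v)=\phi_t(v)$. Moreover, $F(x)$ is at least the envelope of the $t$-th piece, namely $h_t+\gamma_t\ip{u_t}x-\gamma_t^2/2$. This proves \eqref{blind}.

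Consider the auxiliary run in which query number $t$ is answered using $F_{\min\{t,m\}}$. Regard the output as the point following the last query. For $t\le m$, the $t$-th point $x$ of this run, if it exists, is determined by the seed and $u_1,\dots,u_{t-1}$. Given these, each $u_j$ with $j\ge t$ is uniform on the unit sphere of a subspace of dimension greater than $d-m$, so the conditional mean of $\ip{u_j}x^2$ is at most $\|x\|^2/(d-m)$.

By Markov's inequality, outside an event of probability at most $m^2\varrho'^2/(\eta^2(d-m))$, the $t$-th point is $t$-blind for every $t\le m$ for which it exists. In that case \eqref{blind} shows by induction that the true run and the auxiliary run agree up to their $m$-th point. Consequently $F(\hat x)\ge r^2\ell(s)-\zeta/2$, which is trivial when $s\ge m$. Since $F\ge0$ and $r^2\ell\le h_1$, part (b) follows for large $d$.
\end{proof}

The next lemma places independent hard functions at all nodes, while respecting the constraint.

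\begin{lemma}\label{lemnet}
Let each of $\ell_1,\dots,\ell_N$ be the profile of a chain or be zero, and let $\zeta>0$. There exist $n$ and a distribution on ${\cal F}_n$ under which every method satisfies
\[
E[f(\hat x)-f^*]\ge\frac1{1+\delta}\sum_{i=1}^NL_iR_i^2\,E[\ell_i(s_i)]-\zeta,
\]
where $s_i$ is its number of queries to $f_i$.
\end{lemma}

\begin{proof}
Scale the $i$-th chain to radius $R_i/\sqrt{1+\delta}$. Apply Lemma \ref{lemhard} independently at each node, with $\varrho=R_i$, tolerance $\zeta/\sum_lL_l$ and mutually orthogonal subspaces $V_i$. This gives functions $F^i$ and points $p_i$. If $\ell_i=0$, take $F^i=0$ and $p_i=0$. Put $f_i=L_iF^i$ and
\[
x_i^*=p_i-\sum_{l\ne i}\frac{R_i}{\Sigma-R_l}\,p_l .
\]
Then $\sum_ix_i^*=0$. By orthogonality and \eqref{delta}, $\|x_i^*\|\le R_i$. Part (a) gives $f_i(x_i^*)=0$, so $x^*$ is a solution and $f^*=0$. Now apply part (b) to each node, regarding the other functions as part of the seed.
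\end{proof}

We first show that Theorem \ref{th1} is sharp.

\begin{theorem}\label{thlow1}
Consider methods, possibly randomized, that query each $f_i$ at most $T_i$ times.
\begin{enumerate}
\item[(i)] The worst-case expected error of any such method over $\bigcup_n{\cal F}_n$ is at least $\frac1{1+\delta}\sum_iL_iR_i^2/(2\theta_{T_i}^2)$.
\item[(ii)] Let $c(T)\ge0$ be a sequence tending to $0$. Suppose that for $N=2$ and all $n,L_i,T_i$, some such method guarantees $E[f(\hat x)-f^*]\le\sum_ic(T_i)L_i\|x_i^0-x_i^*\|^2$ under Assumption \ref{ass}. Then $c(T)\ge1/(2(\theta_T^2-1))$ for every $T\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the coefficients \eqref{rec} for the budget $T$ and $\beta=0$, and write $\theta=\theta_T$. Define a chain of length $T+1$ by $h_1=1$, $\gamma_j^2=h_j/a_j$, and $h_{j+1}=h_j-\gamma_j^2$ for $j\le T$. For $j\le T$ we have $a_j^2=2A_j$, hence $2A_jh_{j+1}=2A_{j-1}h_j+a_jh_j$. Therefore
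\[
r^2=\sum_{j=1}^{T+1}a_jh_j=(2A_T+\theta)h_{T+1}=(2\theta^2-\theta)h_{T+1},\qquad\ell(T)=\frac{1-1/(2\theta)}{2\theta^2-\theta}=\frac1{2\theta^2}.
\]
Part (i) now follows from Lemma \ref{lemnet}.

For (ii), scale this chain to $r=1$ and take $F$ and $p$ from Lemma \ref{lemhard} with $\varrho=1$. Let $q=1-\theta^{-2}$, $T_1=T$, and
\[
f_1=F,\qquad f_2(x)=\frac{L_2}2\max\{\|x\|-q,0\}^2 .
\]
The function $f_2$ is a multiple of the squared distance to a ball, so it is convex and $L_2$-smooth, and $f$ is coercive on $S$. Since $p$ minimizes $F$, the feasible point $(qp,-qp)$ shows that $f^*\le\frac12(1-q)^2=1/(2\theta^4)$. As $f_2(x_2^*)\le f^*$, every solution has $\|x_1^*\|=\|x_2^*\|\le q+L_2^{-1/2}$. On the other hand, $E[f(\hat x)]\ge1/(2\theta^2)-\zeta$. Thus
\[
\frac q{2\theta^2}-\zeta\le\big(c(T)+c(T_2)L_2\big)\big(q+L_2^{-1/2}\big)^2 .
\]
Let $\zeta\to0$, then $T_2\to\infty$, then $L_2\to\infty$. We obtain $c(T)\ge1/(2q\theta^2)=1/(2(\theta^2-1))$.
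\end{proof}

We next treat methods that choose the active nodes and the stopping time adaptively.

\begin{theorem}\label{thlow2}
For all $N,\tau,L_i,R_i$ and $k\ge0$,
\[
{\cal E}_\tau(k)\ge\frac{\Psi_\tau}{3(1+\delta)(k+4N/\tau)^2},\qquad\text{and}\qquad\liminf_{k\to\infty}k^2{\cal E}_\tau(k)\ge\frac89\cdot\frac{\Psi_\tau}{1+\delta}.
\]
\end{theorem}

\begin{proof}
For an integer $m\ge1$, consider the chain of length $2m-1$ given by
\[
h_j=m^2/j\quad(j\le m),\qquad h_j=2m-j\quad(m\le j\le2m),\qquad\gamma_j^2=h_j-h_{j+1}.
\]
Its squared radius is $r_m^2=\sum_{j<m}m^2(1+1/j)+\sum_{j\le m}j^2$. Hence $r_m^2\le3m^3$ and $r_m^2/m^3\to4/3$. Since $h_j\ge2m-j$ for all $j$, its profile satisfies $r_m^2\ell(s)\ge2m-2-s$ for all $s\ge0$.

Put $K=k+4N/\tau$ and $y=3K/4$. Give node $i$ the chain with $m_i=\lfloor y\pi_i\rfloor$, or the zero profile if $m_i=0$. Let $\chi>0$ be such that $r_{m_i}^2\le\chi m_i^3$ whenever $m_i\ge1$. As profiles are nonnegative,
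\[
\ell_i(s)\ge\frac{2y\pi_i-4-s}{\chi\,y^3\pi_i^3}\qquad\forall i\in[N],\ s\ge0 .
\]
Consider a $\tau$-block method with at most $k$ expected iterations, run under the distribution of Lemma \ref{lemnet}. Then $E[s_i]\le k$ and $\sum_iE[s_i]\le\tau k$, so the vector with entries $\pi_i'=(E[s_i]+4)/K$ lies in $\Pi$. The first order optimality condition for \eqref{psi} gives $\sum_iL_iR_i^2\pi_i'/\pi_i^3\le\Psi_\tau$. Therefore
\[
\sum_iL_iR_i^2\,E[\ell_i(s_i)]\ge\frac{(2y-K)\Psi_\tau}{\chi y^3}=\frac{32\,\Psi_\tau}{27\chi K^2}.
\]
We may always take $\chi=3$. As $k\to\infty$, all $m_i$ tend to infinity and we may take $\chi\to4/3$. Lemma \ref{lemnet}, with $\zeta\to0$, gives both claims.
\end{proof}

Combining Theorems \ref{thtau} and \ref{thlow2} with Corollary \ref{corstop}, and using $\delta\le2$ and $\pi_{\max}\le1$, we obtain the complexity of problem \eqref{P}.

\begin{corollary}\label{corfinal}
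For all $N,\tau,L_i,R_i$ and all $k\ge4\lceil N/\tau\rceil$,
\[
\frac{\Psi_\tau}{36\,k^2}\le{\cal E}_\tau(k)\le\frac{16\,\Psi_\tau}{k^2}.
\]
As $k\to\infty$, every limit point of $k^2{\cal E}_\tau(k)/\Psi_\tau$ lies between $\frac89(1+\delta)^{-1}$ and $\frac89(1+\pi_{\max})^2$.
\end{corollary}

Both $\delta$ and $\pi_{\max}$ tend to zero when $\max_iR_i=o(\sum_iR_i)$ and $\tau\max_i(L_iR_i^2)^{1/3}=o(\sum_i(L_iR_i^2)^{1/3})$. This is what we mean by a large network with no dominant node. In that regime, letting $\epsilon\to0$ first, the optimal expected number of iterations for expected error $\epsilon$ is
\[
(1+o(1))\,\frac{2\sqrt2}3\cdot\frac{\big(\sum_i(L_iR_i^2)^{1/3}\big)^{3/2}}{\tau\sqrt\epsilon}.
\]

\section{Applications}\label{s6}

Lemma \ref{lemnode} allows each node to see a different price. This lets us replace the constraint in \eqref{P} by any convex coupling, for instance several linear constraints together with bounds on the variables.

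\begin{theorem}\label{thgen}
Let each $f_i$ be convex and $L_i$-smooth, and let $\psi$ be a closed proper convex function on $(\rset^n)^N$. Using $T_i\ge1$ evaluations of each $\nabla f_i$ and at most $\sum_iT_i$ proximal steps on $\psi$ in weighted norms, one can compute $\hat x$ such that, for all $u\in\operatorname{dom}\psi$,
\[
(f+\psi)(\hat x)-(f+\psi)(u)\le\sum_{i=1}^N\frac{L_i\|x_i^0-u_i\|^2}{2(\theta_{T_i}^2-1)}.
\]
\end{theorem}

\begin{proof}
Run the epoch of Theorem \ref{th1}, with step 2 replaced by
\[
z(t)=\arg\min_z\Big\{\psi(z)+\sum_i\frac{\|z_i-b^i(t)\|^2}{2c^i(t)}\Big\},\qquad\lambda^i(t)=\frac{z_i(t)-b^i(t)}{c^i(t)},
\]
where $\lambda^i$ is the price seen by node $i$. The minimizer changes only when an offer does. Since $-(\lambda^1,\dots,\lambda^N)\in\partial\psi(z)$, we have $\sum_i\ip{\lambda^i}{z_i-u_i}\le\psi(u)-\psi(z)$ at every $t$. Sum \eqref{diss} over the nodes, and note that $\psi(\hat x)\le\int_0^1\psi(z(t))\,dt$ by \eqref{avg}.
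\end{proof}

For $N=1$ this is the rate of OptISTA \cite{JDR}. If $\psi$ is the indicator function of $\{x_1=\dots=x_N\}$, the proximal step is a weighted mean. We then minimize $\sum_if_i(v)$ with error at most $\|v^0-v^*\|^2\sum_iL_i/(T_i+1)^2$. This is gradient sliding for any number of smooth summands, without nested loops and with a constant independent of $N$; compare \cite{LO,KB}.

Problem \eqref{P} is also the dual of minimizing a sum of $\sigma_i$-strongly convex functions over an intersection of convex sets, with $L_i=1/\sigma_i$. It is shown in \cite[Section 5]{NNG} that the primal solution $v^*$ satisfies
\[
\sum_i\sigma_i\|\nabla f_i(x_i)-v^*\|^2\le2(f(x)-f^*)\qquad\forall x\in S .
\]
By Theorem \ref{thtau}, the primal points $\nabla f_i(\hat x_i)$ are therefore within ${\cal O}(1/k)$ of $v^*$, in place of the ${\cal O}(1/\sqrt k)$ obtained there.

\section{Conclusions}

In a separable smooth problem with a convex coupling, every node can work at its own rate and still contribute only the optimal error for its own budget. For problem \eqref{P}, this determines the complexity of $\tau$-block methods up to an absolute constant, and asymptotically for large networks with no dominant node.

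Several points are not settled here. For a fixed small network, or when $\pi_{\max}$ is not small, the two asymptotic constants in Corollary \ref{corfinal} differ. The constant $8/9$ is attained for the expected number of iterations, and we do not know whether it can be reached under a hard cap. Our lower bounds require blocks of large dimension and do not cover the strongly convex case. Finally, on a sparse graph with unequal budgets the record may have to be relayed over long distances, and we have not determined the optimal number of messages.

\end{document}
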